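\documentclass[a4paper,10pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\IL}{\I_L}
\newcommand{\ILc}{\I_L^{\mathrm{ch}}}
\newcommand{\IP}{\I_\Pi}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\ZM}{\mathrm{ZM}}
\newcommand{\ZMC}{\mathrm{ZMC}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\eps}{\mathrel{\epsilon}}
\newcommand{\transl}[1]{\lceil #1\rceil}
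\newcommand{\up}[2]{\mathrel{\uparrow^{#1}_{#2}}}
\newcommand{\dn}[2]{\mathrel{\downarrow^{#1}_{#2}}}
\newcommand{\Up}[2]{\mathrel{\Uparrow^{#1}_{#2}}}

\title{Illative combinatory logic complete for set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that higher-order illative combinatory logic remains
  strongly consistent when one adds the axiom~$LL$, which says that
  the types form a type. The resulting system has two constants and no
  axiom of infinity, yet it is equiconsistent with Zermelo set
  theory. With extensionality and choice, it is sound and complete for
  Zermelo set theory with choice, foundation, transitive containment
  and Mostowski's principle. By weakening~$LL$ and admitting dependent
  products we obtain a system in the same language which is sound and
  complete for~ZFC. As a by-product we refute a conservativity
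  conjecture of Czajka.
\end{abstract}

\section{Introduction}

Church and Curry hoped that the type-free lambda-calculus, enriched
with a few logical constants, would provide a foundation for both
logic and mathematics. Calculi of this kind are called illative. The
first ones were inconsistent, and so was a system which Curry proposed
some forty years later~\cite{Bunder76}. The history is told
in~\cite{Seldin}.

Much of the logical half of this programme has since been carried
out. Barendregt, Bunder and Dekkers~\cite{BBD,DBB1,DBB2} found
illative systems complete for the universal-implicational fragment of
first-order intuitionistic logic. Two constants suffice. The
term~$\Xi AP$ says that everything satisfying~$A$ satisfies~$P$,
and~$LA$ says that~$A$ is a type, i.e., a legitimate range of
quantification. Czajka~\cite{Cz13} proved strong consistency of a
higher-order system~$\I_\omega^c$, in which the propositions form a
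type and types are closed under function spaces. Later he treated
systems with inductive types, subtypes and further type
formers~\cite{Cz13b,Cz15}.

Less is known about the mathematical half. The system~$\I_\omega^c$
does not provide an infinite type. Bunder interpreted much of~ZF in
illative systems, for which he proved the weak form of consistency,
namely that some term is underivable~\cite{Bunder83}. Type-free
systems interpreting~ZFC were given by Flagg and Myhill~\cite{FM} and
by Grue~\cite{Grue}. The consistency proofs for Grue's map theory
assume an inaccessible cardinal~\cite{BG}. Operational set theory has
a variant conservative over~ZFC~\cite{Jaeger}, but there sets and
membership are primitive. We know of no system based on~$\Xi$ and~$L$
which has been proved sound and complete for a standard set theory.

In this work we give such systems. The first one,~$\IL$,
is~$\I_\omega^c$ with the single new axiom
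\[
\vdash LL .
\]
A type of all types suggests Girard's paradox, and~$LL$ is indeed
inconsistent with dependent products. We prove that with ordinary
function spaces it is strongly consistent. It is nevertheless a strong
axiom: $\IL$ proves that there is an infinite type, interprets Zermelo
set theory~$\Z$ with full separation, and is equiconsistent
with~$\Z$. Thus the mathematics formalisable in~$\Z$ follows from a
few rules about quantification and its ranges, over the unrestricted
$\lambda\beta\eta$-calculus.

We also determine exactly which set-theoretic statements are obtained
from each of the two ways of avoiding Girard's paradox. Let~$\ILc$
be~$\IL$ with extensionality and choice. Let~$\IP$ be the system which
has dependent products, extensionality and choice, and which retains
from~$LL$ only the existence of an infinite type and the right to
quantify over types and families of types. We define a
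translation~$\transl{-}$ from the language of set theory into
lambda-terms over~$\Xi$ and~$L$, and prove for every
sentence~$\varphi$ and every set of sentences~$\Delta$ that
\begin{align*}
  \ZMC+\Delta \vdash \varphi
  &\quad\text{iff}\quad \transl{\Delta}\vdash_{\ILc}\transl{\varphi},\\
  \ZFC+\Delta \vdash \varphi
  &\quad\text{iff}\quad \transl{\Delta}\vdash_{\IP}\transl{\varphi}.
\end{align*}
Here~$\ZMC$ is~$\Z$ with choice, foundation, transitive containment
and Mostowski's principle. In particular, $\IP$ is equiconsistent
with~$\ZFC$. The translation also shows that Czajka's system~$\I_s$ is
not conservative over higher-order logic, contrary to the conjecture
in~\cite{Cz13b}.

Sets are translated as well-founded pointed graphs. This technique is
well known from typed and categorical settings, where it goes back to
Cole, Mitchell and Osius (see~\cite{Shulman}). The closest typed
result is Miquel's theorem that a pure type system with four sorts is
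conservative over a version of Zermelo set theory~\cite{Miquel}.
Universes which contain codes for themselves appear in the recent
model of Sokolov and Kuklev for a ranked pure type system with
Type-in-Type~\cite{SK}. None of these systems has to cope with
arbitrary recursive definitions of propositions and types.

Our main contribution is the model construction. As in~\cite{Cz13}, we
inductively assign set-theoretic values to type-free terms, and then
prove that a term may replace its value in any context. There are
three differences. First, in the absence of replacement a class of
sets closed under function spaces can be in bijection with one of its
own members, and this member interprets~$L$. Second, we evaluate open
terms and keep type variables opaque. The replacement property can
then be proved by hereditary substitution~\cite{WCPW}, using only the
visible structure of a type, even if the underlying model of set
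theory is ill-founded. Third, this model is saturated. In the manner
familiar from~\cite{BS}, the induction then closes at~$\omega$, and
every function it produces is definable. Hence full models, on which
the higher-order construction of~\cite{Cz13} depends, are not needed.

\section{Preliminaries}

This section introduces the set theories and the set-theoretic
structures over which our models are built.

\begin{definition}
  The axioms of~$\Z$ are Extensionality, Pairing, Union, Power Set,
  Infinity (the finite von Neumann ordinals form a set~$\omega$), and
  Separation for all formulas. The theory~$\ZM$ has in addition:
  \begin{itemize}
  \item Foundation,
  \item Transitive Containment: every set belongs to a transitive set,
  \item Mostowski's principle: every well-founded relation~$r$ on a
    set~$s$ has a \emph{collapse}, i.e., a function~$\pi$ on~$s$ with
    $\pi(a)=\{\pi(b)\mid (b,a)\in r\}$.
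  \end{itemize}
  The theory~$\ZMC$ is~$\ZM$ with the Axiom of Choice.
\end{definition}

For these subtheories of~$\ZFC$ see~\cite{Mathias}. In~$\ZMC$ every
set is equinumerous with an ordinal, because well-orderings can be
collapsed.

A model~$M$ of~$\Z$ may have finitely many symbols besides~$\in$. We
then require Separation for all formulas of the larger language. We do
not assume that~$M$ is well-founded. Elements of~$M$ are called sets,
subsets of~$M$ are called classes, and a set is identified with the
class of its members. \emph{Definable} means first-order definable
with parameters. As usual $0=\emptyset$, $1=\{0\}$ and $2=\{0,1\}$.

We use Aczel's encoding of functions~\cite{Aczel}. For sets $f,a$ let
$f\cdot a=\{z\mid (a,z)\in f\}$. For a class~$\alpha$ and
classes~$\beta_a$ let
\[
\prod_{a\in\alpha}\beta_a=\{f\in M\mid f\text{ is a relation, }
\mathrm{dom}(f)\subseteq\alpha,\text{ and } f\cdot a\in\beta_a
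\text{ for all }a\in\alpha\}.
\]
If all~$\beta_a$ equal~$\beta$, we write $\alpha\Rightarrow\beta$. This
is a set when~$\alpha$ and~$\beta$ are sets. A member of a product is
determined by its values~$f\cdot a$. A definable map $a\mapsto b_a$ on
a set~$\alpha$ is represented by its \emph{trace}
$\{(a,z)\mid a\in\alpha,\ z\in b_a\}$. The trace is a set if all~$b_a$
belong to one set, or if~$M$ satisfies Replacement. The advantage of
this encoding is that
\[
\prod_{a\in\alpha}v_a=\min_{a\in\alpha}v_a\qquad\text{if all }v_a\in 2,
\]
where the minimum of the empty family is~$1$.

\begin{definition}
  A \emph{frame} consists of an $\omega$-saturated model~$M$ of~$\Z$,
  definable classes~$U$ and~$\Lambda$, and a definable bijection
  $\#:U\to\Lambda$. It must be of one of two kinds.
  \begin{itemize}
  \item In an \emph{$L$-frame} the class~$\Lambda$ is a set, we have
    $0,1,2,\Lambda\in U$, and~$U$ is closed under~$\Rightarrow$.
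  \item In a \emph{$\Pi$-frame} $M$ is a model of~$\ZFC$ in the
    language~$\{\in\}$, we have $U=\Lambda=M$, and~$\#$ is the
    identity.
  \end{itemize}
  A frame is \emph{cofinal} if~$M$ satisfies that every set injects
  into a member of~$U$.
\end{definition}

We use saturation only in the following form. If a definable subset
of~$M^k$ is covered by an increasing sequence of subsets, all
definable from the same finitely many parameters, then it is covered
by one of them.

\begin{lemma}\label{l:coding}
  Let~$N$ be a model of~$\Z$. Let~$\kappa$ be an infinite ordinal
  of~$N$ equinumerous in~$N$ with~$\kappa^{<\omega}$, and
  let~$(E_j)_{j<\kappa}$ be a definable family of sets. Then some
  elementary extension of~$N$ carries an $L$-frame in which~$U$
  contains every member of the family given by the same definition.
\end{lemma}

\begin{proof}
  Work in~$N$. Take as generators the sets~$E_j$ and the ordinals
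  $j\le\kappa$. The finite expressions built by~$\Rightarrow$ from
  names of generators can be coded by elements of~$\kappa$. For each
  expression there is a unique function evaluating all its
  subexpressions. This follows by induction on length, which is
  available for all formulas by Separation. So the class~$U$ of values
  of expressions is definable. It contains $0,1,2,\kappa$ and is
  closed under~$\Rightarrow$.

  Send each member of~$U$ to its least code. By Separation this is a
  bijection onto a set $C\subseteq\kappa$. Since $\kappa\subseteq U$,
  the set~$\kappa$ injects into~$C$, so~$C$ is equinumerous
  with~$\kappa$. We obtain a definable bijection from~$U$ onto
  $\Lambda=\kappa$. All these properties are first-order, and hence
  persist in an $\omega$-saturated elementary extension.
\end{proof}

\begin{lemma}\label{l:frames}
  Let~$\psi$ be a sentence of set theory.
  \begin{enumerate}
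  \item If~$\Z$ is consistent, then there is an $L$-frame.
  \item If $\ZMC+\psi$ is consistent, then it holds in a cofinal
    $L$-frame.
  \item If $\ZFC+\psi$ is consistent, then it holds in a cofinal
    $\Pi$-frame.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(1) use Lemma~\ref{l:coding} with $\kappa=\omega$ and
  $E_j=0$. For~(3) take any $\omega$-saturated model.

  For~(2) let $N\models\ZMC+\psi$. Suppose first that some definable
  map~$g$ from a set to the ordinals is unbounded. We may assume that
  its domain is an infinite ordinal~$\kappa$. Every set injects into
  some~$g(j)$, so Lemma~\ref{l:coding} with $E_j=g(j)$ gives a cofinal
  frame.

  Suppose there is no such map. We show that~$N$ satisfies
  Replacement. Let~$h$ be a definable map on a set~$J$. For $j\in J$
  consider the least ordinal into which some transitive set
  containing~$h(j)$ injects. These ordinals are bounded by
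  some~$\kappa$. Let~$W$ be the set of well-founded relations
  on~$\kappa$. Their disjoint union is a well-founded relation on
  $W\times\kappa$, and the range of its collapse contains
  every~$h(j)$. By Separation the range of~$h$ is a set.

  Thus $N\models\ZFC$. By the reflection theorem, for a closed
  unbounded class of~$\delta$ the set~$V_\delta$ satisfies~$\psi$ and
  the finitely many axioms of~$\ZMC$ other than Separation. Choose
  in~$N$ such a~$\delta$ of cofinality~$\omega$, and a cofinal map
  $g:\omega\to\delta$. The structure $(V_\delta^N,\in,g)$ satisfies
  Separation in the language with~$g$, because it contains all
  $N$-subsets of its elements. The first case applies to this
  structure.
\end{proof}

\section{Illative systems}

\emph{Terms} are type-free lambda-terms over the constants~$\Xi$
and~$L$. We identify $\beta\eta$-equal terms, so the usual conversion
rule is implicit. By~$FV(t)$ we denote the set of variables free in
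every representative of~$t$. By the Church--Rosser theorem some
representative has no other free variables. We write $t[x/u]$ for the
substitution of~$u$ for~$x$. With $I=\lambda x.x$ and
$K=\lambda xy.x$, we abbreviate:
\begin{align*}
  H &= \lambda x.L(Kx), &
  GAB &= \lambda f.\Xi A(\lambda x.Bx(fx)), &
  A\to B &= GA(KB),\\
  \Pow A &= A\to H, &
  \forall x{:}A.\,p &= \Xi A(\lambda x.p), &
  p\supset q &= \Xi(Kp)(Kq),\\
  \bot &= \Xi HI, &
  \neg p &= p\supset\bot, &
  \exists x{:}A.\,p &= \neg\forall x{:}A.\,\neg p .
\end{align*}
The connectives $\wedge,\vee,\leftrightarrow$ have their classical
definitions. We often write $t:A$ for~$At$. The term~$H$ is the type
of propositions, $GAB$ is the dependent product, and $A\to B$ is the
term traditionally written~$FAB$. For $x,y:A$, Leibniz equality
$x\doteq y$ is $\forall P{:}\Pow A.\,Px\supset Py$.

A term is \emph{neutral} if it is $xu_1\ldots u_k$ with~$x$ a variable
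(its \emph{head}) and $k\ge0$. It is \emph{atomic} if it is neutral,
$L$ or~$H$. It is a \emph{$K$-term} if it has the form~$Kp$, and a
\emph{product} if it has the form~$GAB$.

\begin{lemma}\label{l:forms}
  \leavevmode
  \begin{enumerate}
  \item A term $hu_1\ldots u_k$, with~$h$ a variable, $\Xi$ or~$L$,
    determines $h,k,u_1,\ldots,u_k$. The term~$Kp$ determines~$p$, and
    $GAB$ determines~$A$ and~$B$. In each case the free variables of
    the components are free in the whole term.
  \item The terms $L$ and $H$ are distinct and not neutral. An atomic
    term is neither a $K$-term nor a product.
  \item If $GAB=Kp$, then $B=\lambda x.K(Qx)$ and $p=\Xi AQ$ for
    some~$Q$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first claim of~(1) follows from the Church--Rosser theorem. For
  the next two, use $KpI=p$ and $GAB(Ky)=\Xi A(\lambda x.Bxy)$. If
  substituting~$\Xi$ for a variable leaves the whole term unchanged,
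  then by uniqueness it leaves the components unchanged. This gives
  the claim about free variables. For~(2) apply the terms to a fresh
  variable and use~(1). In~(3) we have $GAB(Ky)=p=GAB(KI)$, so
  $Bxy=BxI$. Take $Q=\lambda x.BxI$.
\end{proof}

This lemma will mostly be used without mention.

\begin{definition}
  Judgements have the form $\Gamma\vdash t$ with~$\Gamma$ a finite set
  of terms. The system~$\I_\omega^c$ of~\cite{Cz13}, without base
  types, has the axioms
  \[
  \Gamma,t\vdash t\qquad\quad\Gamma\vdash LH\qquad\quad
  \Gamma\vdash\forall p{:}H.\,\neg\neg p\supset p
  \]
  and the following rules. Here and below $x\notin FV(\Gamma,A,B,P)$.
  \begin{gather*}
    H_i:\ \dfrac{\Gamma\vdash t}{\Gamma\vdash Ht}\qquad
    \Xi_e:\ \dfrac{\Gamma\vdash\Xi AP\quad\Gamma\vdash At}
                  {\Gamma\vdash Pt}\qquad
    \Xi_i:\ \dfrac{\Gamma\vdash LA\quad\Gamma,Ax\vdash Px}
                  {\Gamma\vdash\Xi AP}\\[1ex]
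    \Xi_H:\ \dfrac{\Gamma\vdash LA\quad\Gamma,Ax\vdash H(Px)}
                  {\Gamma\vdash H(\Xi AP)}\qquad
    F_L:\ \dfrac{\Gamma\vdash LA\quad\Gamma,Ax\vdash LB}
                {\Gamma\vdash L(A\to B)}
  \end{gather*}
  The system~$\IL$ is~$\I_\omega^c$ with the axiom $\Gamma\vdash LL$.

  Relative to~$\Gamma$, we call~$A$ a \emph{type} if $\Gamma\vdash
  LA$, and~$p$ a \emph{proposition} if $\Gamma\vdash Hp$. A
  \emph{range} is a type, the term~$L$, or a term $A\to L$ with~$A$ a
  type. In~$\IL$ and its extensions the ranges are just the types.

  The system~$\ILc$ is~$\IL$ with the axiom
  \[
  \mathrm{Ext}:\quad\forall A{:}L.\,\forall P,Q{:}\Pow A.\,
  (\forall x{:}A.\,Px\leftrightarrow Qx)\supset P\doteq Q
  \]
  and the rule
  \[
  \mathrm{Ch}:\ \dfrac{\Gamma\vdash LA\qquad GAB\text{ is a range}\qquad
    \Gamma,Ax\vdash\exists y{:}Bx.\,Pxy}
  {\Gamma\vdash\exists f{:}GAB.\,\forall x{:}A.\,Px(fx)}
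  \]

  The system~$\IP$ is obtained from~$\ILc$ by deleting~$LL$ and making
  three changes.
  \begin{itemize}
  \item The rule~$F_L$ is generalised to
    \[
    G_L:\ \dfrac{\Gamma\vdash LA\quad\Gamma,Ax\vdash L(Bx)}
                {\Gamma\vdash L(GAB)}
    \]
  \item In~$\Xi_i$ and~$\Xi_H$ the term~$A$ may be any range.
  \item The axiom $\mathrm{Inf}$ is added. It says that there are
    $A:L$ and $R:A\to A\to H$ such that~$A$ is inhabited, $R$ is
    irreflexive and transitive, and $\forall x{:}A.\,\exists
    y{:}A.\,Rxy$.
  \end{itemize}
  Derivability from an infinite set means derivability from a finite
  subset. A system is \emph{strongly consistent} if $\nvdash\bot$.
\end{definition}

\begin{lemma}\label{l:ordinary}
  In $\IL$, $\ILc$ and $\IP$, weakening, substitution and cut are
  admissible, and the following hold.
  \begin{enumerate}
  \item Propositions are closed under the connectives and under
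    quantification over ranges. For propositions, the rules of
    classical natural deduction with possibly empty domains are
    derivable.
  \item From $t:GAB$ and $u:A$ follows $tu:Bu$. If~$A$ is a range and
    $t:Bx$ follows from $x:A$, then $\lambda x.t:GAB$. In particular,
    every proposition~$p$ depending on $x:A$ gives a predicate
    $\lambda x.p:\Pow A$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The structural properties follow by induction on derivations. The
  rules $\Xi_H,\Xi_i,\Xi_e$ are formation, introduction and
  elimination for~$\forall$. Since $Hp=L(Kp)$, they specialise to the
  same rules for~$\supset$. The axiom~$LH$ gives~$H\bot$, and double
  negation gives the classical rules. Part~(2) consists of instances
  of~$\Xi_e$ and~$\Xi_i$.
\end{proof}

We may therefore reason informally in these systems, provided that the
statements involved are propositions. This will always be evident from
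Lemma~\ref{l:ordinary}. Note that a proposition defining a predicate
may quantify over all types.

\begin{lemma}\label{l:inf}
  $\vdash_{\IL}\mathrm{Inf}$.
\end{lemma}

\begin{proof}
  We show that the type~$L$ is infinite. For $X,Y:L$ let $X\preceq Y$
  say that some $Z:Y\to X\to H$ is a partial surjection: $Zyx$
  and~$Zyx'$ imply $x\doteq x'$, and for every~$x$ there is~$y$
  with~$Zyx$. Composition of relations shows that~$\preceq$ is
  transitive. We have $X\preceq\Pow X$, by taking
  $ZPx=\forall y{:}X.\,Py\leftrightarrow y\doteq x$.

  Suppose~$Z$ witnesses $\Pow X\preceq X$. Let
  $D=\lambda x.\forall P{:}\Pow X.\,ZxP\supset\neg Px$ and take~$d$
  with~$ZdD$. Every~$P$ with~$ZdP$ is Leibniz equal to~$D$, so
  $Dd\leftrightarrow\neg Dd$, a contradiction. Hence
  $\lambda XY.\,X\preceq Y\wedge\neg(Y\preceq X)$ is an irreflexive
  transitive relation on~$L$ which relates each~$X$ to~$\Pow X$.
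  Finally, $H:L$ and $L:L$.
\end{proof}

So everything that~$\IP$ has in place of~$LL$, except for~$G_L$, is
available in~$\IL$. The next fact is Girard's paradox in illative
form.

\begin{fact}
  The system $\IL$ with the rule $G_L$ derives~$\bot$.
\end{fact}

\begin{proof}
  Translate the pure type system with $*:*$ by $|*|=L$ and
  $|\Pi x{:}A.B|=G|A|(\lambda x.|B|)$, erasing the domains of
  abstractions. By induction, a derivation of $t:A$ gives a derivation
  of $|t|:|A|$ from the translated context. The axiom becomes~$LL$,
  product formation becomes~$G_L$, and application and abstraction are
  covered by Lemma~\ref{l:ordinary}. By Girard's paradox
  (see~\cite{Hurkens}) there is a closed $t:\Pi X{:}{*}.X$. Hence
  $\vdash|t|:GLI$. As $K\bot:L$, we get $\vdash K\bot(|t|(K\bot))$,
  and this term is~$\bot$.
\end{proof}

\section{The model construction}\label{s:model}

Throughout this section we fix a frame. An $L$-frame will give a model
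of~$\IL$, and a $\Pi$-frame a model of~$\IP$.

\subsection{Definitions}

A \emph{state}~$w$ is a finite partial function from variables to
pairs~$(A,a)$, where~$A$ is a term and $a\in M$. We think of~$A$ as
the declared type of the variable and of~$a$ as its value, but impose
no conditions on them. A variable is \emph{fresh} if it is not in the
domain of the states under discussion, and not free in their declared
types or in the terms under discussion. For fresh~$x$ we write
$w[x{:}A,a]$ for the extension of~$w$ by $x\mapsto(A,a)$.

We define two relations. The relation $t\dn{A}{w}a$ means that~$t$,
regarded as a member of~$A$, has the value~$a$. Values in~$H$ are
truth values, and values in~$L$ are codes~$\#\alpha$ of sets. The
auxiliary relation $n\up{A}{w}a$ means that the type~$A$ and the
value~$a$ of a neutral term~$n$ can be computed from the declaration
of its head.

\begin{definition}\label{d:eval}
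  For a class~$\alpha$, let $A\sim_w\alpha$ abbreviate that one of the
  following holds:
  \begin{enumerate}
  \item[(i)] $\alpha\in U$ and $A\dn{L}{w}\#\alpha$;
  \item[(ii)] the frame is a $\Pi$-frame, $A=L$ and $\alpha=M$;
  \item[(iii)] the frame is a $\Pi$-frame, $A=B\to L$,
    $B\dn{L}{w}\beta$ and $\alpha=(\beta\Rightarrow M)$.
  \end{enumerate}
  The relations~$\uparrow$ and~$\downarrow$ are the least ones closed
  under the rules below. In (fun), $(\Xi)$ and~(G) the variable~$x$ is
  fresh and $w_a=w[x{:}A,a]$.
  \begin{itemize}
  \item[(var)] If $w(x)=(A,a)$, then $x\up{A}{w}a$.
  \item[(app)] If $n\up{GAB}{w}f$, $A\sim_w\alpha$, $u\dn{A}{w}a$ and
    $a\in\alpha$, then $nu\up{Bu}{w}f\cdot a$.
  \item[(atom)] If $A$ is atomic, $n\up{A}{w}a$, $A\sim_w\alpha$ and
    $a\in\alpha$, then $n\dn{A}{w}a$.
  \item[(triv)] $t\dn{Kp}{w}0$.
  \item[(fun)] If $A\sim_w\alpha$, $f\in M$ is a relation with
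    $\mathrm{dom}(f)\subseteq\alpha$, and $tx\dn{Bx}{w_a}f\cdot a$ for
    all $a\in\alpha$, then $t\dn{GAB}{w}f$.
  \item[$(\Xi)$] If $A\sim_w\alpha$, and $Px\dn{H}{w_a}v_a$ with
    $v_a\in2$ for all $a\in\alpha$, then
    $\Xi AP\dn{H}{w}\min_{a\in\alpha}v_a$.
  \item[(mem)] If $A$ is neutral or $L$, $A\sim_w\alpha$,
    $t\dn{A}{w}a$ and $a\in\alpha$, then $At\dn{H}{w}1$.
  \item[(H)] $H\dn{L}{w}\#2$.
  \item[(K)] If $p\dn{H}{w}v$ and $v\in2$, then $Kp\dn{L}{w}\#v$.
  \item[(G)] If $A\dn{L}{w}\#\alpha$, $Bx\dn{L}{w_a}\#\beta_a$ for all
    $a\in\alpha$, and $\gamma=\prod_{a\in\alpha}\beta_a$ is a set
    in~$U$, then $GAB\dn{L}{w}\#\gamma$. In an $L$-frame we require
    that~$B$ be a $K$-term.
  \item[(L)] In an $L$-frame, $L\dn{L}{w}\#\Lambda$.
  \end{itemize}
  An \emph{evaluation} is a well-founded tree of applications of these
  rules. Its \emph{height} is an ordinal. A term~$t$ is \emph{true
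  at~$w$} if $t\dn{H}{w}1$.
\end{definition}

In both kinds of frame $L\sim_w\Lambda$. Only neutral terms occur on
the left of~$\uparrow$.

\begin{example}
  Let $w(X)=(L,\#(2\Rightarrow2))$ and $w(x)=(X,f)$ with
  $f\in(2\Rightarrow2)$. Then~$Xx$ is true at~$w$. Neither $x\bot$
  nor~$XI$ has a truth value, because the rules cannot see that the
  value of~$X$ is a function space. If $H\to H$ is substituted
  for~$X$, both terms acquire truth values. We will show that such a
  substitution never changes or destroys a value already present.
\end{example}

The proof of this needs a measure of the visible complexity of a
type. The measure depends on the state, because the codomain of a
product with empty domain may be an arbitrary term.

\begin{definition}\label{d:rank}
  Let~$X$ be a finite set consisting of variables and possibly the
  constant~$L$. By recursion on the ordinal~$\xi$ we let
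  $A\in\Rk^X_\xi(w)$ if one of the following holds:
  \begin{enumerate}
  \item[(a)] $A$ is a $K$-term, or $A=H$, or $A=L$ and $L\in X$,
    or~$A$ is neutral with head in~$X$;
  \item[(b)] $A=GBC$ with $B\sim_w\beta$, and there is $\eta<\xi$ such
    that $B\in\Rk^X_\eta(w)$ and $Cy\in\Rk^X_\eta(w[y{:}B,b])$ for all
    $b\in\beta$. Here~$y$ is fresh and $y\notin X$.
  \end{enumerate}
  We write $t\Up{A}{w,\xi}a$ if $t\up{A}{w}a$, or if $t\dn{A}{w}a$ and
  $A\in\Rk^X_\eta(w)$ for some~$X$ and some $\eta<\xi$.

  For a finite simultaneous substitution~$\theta$ we write
  $\theta:w\to_\xi w'$ if $x\theta\Up{A\theta}{w',\xi}a$ whenever
  $w(x)=(A,a)$.
\end{definition}

\subsection{Correctness proof}

All the notions above are invariant under permutations of variables.
So whenever a clause calls for a fresh variable, any fresh variable
will do. A straightforward induction then gives \emph{weakening}: an
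evaluation at~$w$ yields one of the same height at any $w'\supseteq
w$. Similarly, $\Rk^X_\xi(w)$ grows with~$X$, $\xi$ and~$w$. We use
these facts freely.

A term may be both a product and a $K$-term. The first lemma shows
that the two readings agree.

\begin{lemma}\label{l:k}
  \leavevmode
  \begin{enumerate}
  \item If $t\dn{Kp}{w}c$, then $c=0$.
  \item If $Kp\dn{L}{w}i$, then $i=\#v$ for some $v\in2$, and
    $p\dn{H}{w}v$ has an evaluation of no greater height.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Induction on height. The cases (triv) and~(K) are immediate.
  Otherwise the last rule is (fun) or~(G), and $Kp=GAB$. So $Bx=K(Qx)$
  and $p=\Xi AQ$. For (fun), the induction hypothesis gives $c\cdot
  a=0$ for all $a\in\alpha$, whence $c=0$. For~(G), it gives
  $\beta_a\in2$ and $Qx\dn{H}{w_a}\beta_a$. Apply~$(\Xi)$ and recall
  that $\prod_a\beta_a=\min_a\beta_a$.
\end{proof}

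\begin{lemma}\label{l:unique}
  \leavevmode
  \begin{enumerate}
  \item If $n\up{A}{w}a$, then~$A$ is determined by~$n$ and the
    declared type of its head.
  \item For given $t,A,w$ there is at most one~$a$ with $t\up{A}{w}a$,
    at most one~$a$ with $t\dn{A}{w}a$, and at most one~$\alpha$ with
    $A\sim_w\alpha$.
  \item If $x\notin FV(B)$, $B\dn{L}{w[x:A,a]}i$ and
    $B\dn{L}{w[x:A,a']}i'$, then $i=i'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part~(1) follows by induction on the number of arguments of~$n$. It
  implies that (atom) and (mem) never both assign a truth value to a
  neutral term~$nu$. Indeed, the first would require $n\up{GAB}{w}f$,
  and the second $n\up{L}{w}i$.

  For~(2) we compare two evaluations by induction on the greater of
  their heights. First note that, up to any given height, uniqueness
  for~$\sim$ follows from uniqueness for~$\downarrow$. Only
  $\Pi$-frames need comment. There~$L$ has no value in~$L$, so
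  clauses (i) and~(ii) do not overlap. If $B\to L$ has a value in~$L$,
  then, as it is not a $K$-term, the value comes from~(G), and~$B$
  must have the value~$0$. Both (i) and~(iii) then give $\alpha=1$.

  If the two evaluations end with the same rule, the terms in their
  premises agree by~(1) and Lemma~\ref{l:forms}, and we apply the
  induction hypothesis. By the first paragraph this covers all
  evaluations in~$H$. Different rules can meet in only two ways. One
  is (triv) and (fun), where Lemma~\ref{l:k}(1) applies. The other is
  (K) and~(G), which Lemma~\ref{l:k}(2) reduces to evaluations in~$H$
  of no greater height.

  For~(3), rename~$x$ to a fresh~$x'$ in the second evaluation, weaken
  both to $w[x{:}A,a][x'{:}A,a']$, and apply~(2).
\end{proof}

\begin{lemma}\label{l:definable}
  Fix terms $t,A,A_1,\ldots,A_k$ and distinct variables
  $x_1,\ldots,x_k$. For $\vec a\in M^k$ let~$w_{\vec a}$ be the state
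  $x_i\mapsto(A_i,a_i)$. Suppose $D\subseteq M^k$ is definable, and
  for every $\vec a\in D$ there is~$c_{\vec a}$ with
  $t\dn{A}{w_{\vec a}}c_{\vec a}$. Then the map $\vec a\mapsto c_{\vec
  a}$ is definable on~$D$.
\end{lemma}

\begin{proof}
  We first claim that for each $m<\omega$ and each choice of the terms
  and variables, the relation
  \[
  \{(\vec a,c)\mid t\dn{A}{w_{\vec a}}c
  \text{ has an evaluation of height}<m\}
  \]
  is definable from the parameters of the frame, and likewise
  for~$\uparrow$. We use induction on~$m$. For each rule, the terms in
  the premises are determined, up to the choice of a fresh variable,
  by the terms in the conclusion and the declared types. For (app)
  this is Lemma~\ref{l:unique}(1). Conditions on the form of terms do
  not depend on~$\vec a$. The class~$\alpha$ in a premise involving
  $\sim$ is uniformly definable from the value in that premise, or
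  is~$M$. By Lemma~\ref{l:unique}(2) and the induction hypothesis, the
  families $(v_a)$ and~$(\beta_a)$ in $(\Xi)$ and~(G) are uniformly
  definable. So the applicability of each of the finitely many rules
  is a first-order condition, which proves the claim.

  It follows by saturation that if a term has a value by an evaluation
  of finite height for every tuple in a definable class, then these
  heights can be bounded by one $m<\omega$. Now, by induction on
  evaluations, every evaluation can be replaced by one of finite
  height: apply this observation to the premises indexed by
  $a\in\alpha$. A last application, to~$D$, proves the lemma.
\end{proof}

\begin{lemma}\label{l:inversion}
  Let $A\sim_w\alpha$, and let $w_a=w[x{:}A,a]$ with~$x$ fresh.
  \begin{enumerate}
  \item If $t\dn{GAB}{w}f$, then $tx\dn{Bx}{w_a}f\cdot a$ for all
    $a\in\alpha$.
  \item If $GAB\sim_w\gamma$, then $\gamma=\prod_{a\in\alpha}\beta_a$
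    where $Bx\sim_{w_a}\beta_a$. The relation $b\in\beta_a$ is
    definable. In an $L$-frame all~$\beta_a$ are included in one set.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In~(1) the last rule is (fun), which gives the claim, or (triv). In
  the latter case $f=0$ and~$Bx$ is a $K$-term, so (triv) applies
  again.

  In~(2), if clause~(iii) is used then $Bx=L$ and $\beta_a=M$. If the
  last rule is~(G), take the~$\beta_a$ from its premises. In an
  $L$-frame they are all equal, by Lemma~\ref{l:unique}(3). If the
  last rule is~(K), then $Bx=K(Qx)$, and the premise
  $\Xi AQ\dn{H}{w}\gamma$ comes from~$(\Xi)$ with some values~$v_a$.
  Take $\beta_a=v_a\subseteq1$. In the last two cases definability
  follows from Lemma~\ref{l:definable}.
\end{proof}

In an illative system a type is also a predicate. The next lemma shows
that this predicate has the intended extension.

\begin{lemma}\label{l:predicate}
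  Let $A\sim_w\alpha$.
  \begin{enumerate}
  \item If $n\up{A}{w}a$ and $a\in\alpha$, then $n\dn{A}{w}a$.
  \item $At$ is true at~$w$ iff $t\dn{A}{w}a$ for some $a\in\alpha$.
  \end{enumerate}
  In particular, $Ax$ is true at $w[x{:}A,a]$ for every $a\in\alpha$.
\end{lemma}

\begin{proof}
  For atomic~$A$, part~(1) is (atom). If~$A$ is neutral or~$L$, then
  (mem) is the only rule which can make~$At$ true, which gives~(2).
  Hence $Ht=L(Kt)$ is true iff~$Kt$ has a value in~$L$. By~(K) and
  Lemma~\ref{l:k}(2) this gives~(2) for $A=H$.

  If $A=Kp$, then $\alpha\in2$ is the truth value of~$p$, by
  Lemma~\ref{l:k}(2). The only possible member of~$\alpha$ is~$0$, and
  $0\in\alpha$ iff $At=p$ is true. Both parts follow from (triv).

  In the remaining cases $A=GBC$, and~$\alpha$ comes from~(G) or from
  clause~(iii). We treat the former by induction on height, and the
  latter afterwards. Either way $B\sim_w\beta$ for a set~$\beta$,
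  $Cy\sim_{w_b}\gamma_b$ where $w_b=w[y{:}B,b]$,
  $\alpha=\prod_{b\in\beta}\gamma_b$, and the lemma is known for~$B$
  and~$Cy$ at each~$w_b$.

  For~(1), let $n\up{A}{w}f$ with $f\in\alpha$, and let $b\in\beta$.
  We have $y\dn{B}{w_b}b$ by (var) and~(1) for~$B$. So
  $ny\up{Cy}{w_b}f\cdot b$ by (app), and $ny\dn{Cy}{w_b}f\cdot b$
  by~(1) for~$Cy$. Now apply (fun).

  For~(2), note that $At=\Xi B(\lambda y.Cy(ty))$ is true at~$w$ iff
  $Cy(ty)$ is true at every~$w_b$. By~(2) for~$Cy$ this is equivalent
  to:
  \begin{itemize}
  \item[$(\star)$] for each $b\in\beta$ there is $c_b\in\gamma_b$ with
    $ty\dn{Cy}{w_b}c_b$.
  \end{itemize}
  If $t\dn{A}{w}f$ with $f\in\alpha$, then~$(\star)$ holds by
  Lemma~\ref{l:inversion}(1). Conversely, assume~$(\star)$. The map
  $b\mapsto c_b$ is definable by Lemma~\ref{l:definable}. Its
  trace~$f$ is a set: by Replacement in a $\Pi$-frame, and by
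  Lemma~\ref{l:inversion}(2) and Separation in an $L$-frame. Then
  $f\in\alpha$, and $t\dn{A}{w}f$ by (fun).
\end{proof}

We come to the central lemma of the construction.

\begin{lemma}\label{l:subst}
  For every ordinal~$\xi$ the following hold.
  \begin{enumerate}
  \item Let $GBC\in\Rk^X_\eta(w)$ with $\eta<\xi$, and let
    $B\sim_w\beta$, $u\dn{B}{w}b$ and $b\in\beta$. Then
    $Cu\in\Rk^X_\eta(w)$, and $t\dn{GBC}{w}f$ implies
    $tu\dn{Cu}{w}f\cdot b$.
  \item Let $\theta:w\to_\xi w'$. Then $t\dn{A}{w}a$ implies
    $t\theta\dn{A\theta}{w'}a$, and $n\up{A}{w}a$ implies
    $n\theta\Up{A\theta}{w',\xi}a$. Consequently $A\sim_w\alpha$
    implies $A\theta\sim_{w'}\alpha$.
  \item Let $\theta:w\to_\xi w'$ fix the variables in~$X$. Then, for
    every ordinal~$\zeta$, $A\in\Rk^X_\zeta(w)$ implies
    $A\theta\in\Rk^X_\zeta(w')$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Induction on~$\xi$.

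  We first prove~(1). If~$GBC$ is a $K$-term, then so is~$Cu$. Also
  $f=0$ by Lemma~\ref{l:k}, so (triv) applies. Otherwise clause~(b) of
  Definition~\ref{d:rank} holds with some $\eta'<\eta$. Let
  $w_b=w[y{:}B,b]$ with~$y$ fresh. Since $B\in\Rk^X_{\eta'}(w)$ and
  $u\dn{B}{w}b$, we have
  \[
  [y/u]:w_b\to_\eta w .
  \]
  Here the variables other than~$y$ are handled by (var). As
  $\eta<\xi$, parts (2) and~(3) are available for this substitution.
  Applying~(3) to $Cy\in\Rk^X_{\eta'}(w_b)$ gives
  $Cu\in\Rk^X_\eta(w)$. By Lemma~\ref{l:inversion}(1) we have
  $ty\dn{Cy}{w_b}f\cdot b$, and~(2) gives $tu\dn{Cu}{w}f\cdot b$.

  We prove~(2) by a subsidiary induction on the height of the
  evaluation, for all $\theta,w,w'$ at once. The case (var) is the
  assumption on~$\theta$. The cases (triv), (H), (K) and~(L) are
  immediate.

  For (app), the subsidiary hypothesis gives
  $A\theta\sim_{w'}\alpha$, $u\theta\dn{A\theta}{w'}a$ and
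  $n\theta\Up{(GAB)\theta}{w',\xi}f$. If the last holds by the first
  alternative in the definition of~$\Uparrow$, apply (app). If it
  holds by the second, apply~(1). In both cases
  $(nu)\theta\Up{(Bu)\theta}{w',\xi}f\cdot a$.

  For (atom) we get $A\theta\sim_{w'}\alpha$ and
  $n\theta\Up{A\theta}{w',\xi}a$. The term~$A\theta$ need not be
  atomic. But either $n\theta\dn{A\theta}{w'}a$ holds already, or it
  follows by Lemma~\ref{l:predicate}(1). For (mem) we get
  $A\theta\sim_{w'}\alpha$ and $t\theta\dn{A\theta}{w'}a$, and apply
  Lemma~\ref{l:predicate}(2).

  For (fun), $(\Xi)$ and~(G), choose the variable~$x$ fresh also
  for~$w'$ and~$\theta$. By weakening and (var),
  \[
  \theta:w[x{:}A,a]\to_\xi w'[x{:}A\theta,a].
  \]
  Apply the subsidiary hypothesis to all premises, and then the same
  rule. Its side conditions persist, because the values are unchanged
  and $K$-terms are closed under substitution.

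  Finally, (3) follows by induction on~$\zeta$. Clause~(a) is
  preserved because~$\theta$ fixes the heads in~$X$. For clause~(b),
  we have $B\theta\sim_{w'}\beta$ by~(2), and we extend the states by
  a fresh variable as in the previous paragraph.
\end{proof}

To use this lemma we must know that every range has a rank. The reason
differs in the two kinds of frame. In an $L$-frame the variable bound
in rule~(G) does not occur in the codomain. In a $\Pi$-frame it may
occur there, but never as the head of a type.

\begin{lemma}\label{l:ranked}
  If $A\sim_w\alpha$, then $A\in\Rk^X_\xi(w)$ for some $X$ and~$\xi$.
\end{lemma}

\begin{proof}
  Consider an $L$-frame. By induction on the height of $A\dn{L}{w}i$
  we show that any~$X$ containing $FV(A)\cup\{L\}$ will do. For
  (atom), (H), (K) and~(L) clause~(a) applies. For~(G) we have $A=B\to
  C$ with $FV(B),FV(C)\subseteq X$. Apply the induction hypothesis to
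  the premises, and take for~$\eta$ in clause~(b) the supremum of the
  resulting ordinals.

  Now consider a $\Pi$-frame. Call a variable~$y$ \emph{low} at~$w$ if
  its declared type belongs to~$\Rk^Y_\eta(w)$ for some~$\eta$ and
  some~$Y$ with $L\notin Y$. In this case $yu_1\ldots u_k\up{C}{w}c$
  implies $C\in\Rk^Y_\eta(w)$, by Lemma~\ref{l:subst}(1) and induction
  on~$k$. In particular $C\ne L$.

  We claim that if $A\dn{L}{w}\alpha$, and~$X$ is a finite set of
  variables containing all free variables of~$A$ which are not low
  at~$w$, then $A\in\Rk^X_\xi(w)$ for some~$\xi$. We use induction on
  height. The cases (H) and~(K) are clear. For (atom) we have
  $A\up{L}{w}\alpha$, so the head of~$A$ is not low and belongs
  to~$X$. For~(G) let $A=GBC$. The induction hypothesis gives
  $B\in\Rk^X_\eta(w)$ for some~$\eta$. Hence the fresh variable~$y$ is
  low at each $w[y{:}B,b]$. So the induction hypothesis applies
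  to~$Cy$ with the same~$X$, and we conclude by clause~(b) as before.

  This proves the claim. The ranges $L$ and $B\to L$ are covered by
  adding~$L$ to~$X$.
\end{proof}

\begin{corollary}\label{c:cut}
  If $\Xi AP$ and $At$ are true at~$w$, then so is~$Pt$.
\end{corollary}

\begin{proof}
  The truth of~$\Xi AP$ comes from~$(\Xi)$. So $A\sim_w\alpha$,
  and~$Px$ is true at $w[x{:}A,a]$ for all $a\in\alpha$. By
  Lemma~\ref{l:predicate} there is $a\in\alpha$ with $t\dn{A}{w}a$. By
  Lemma~\ref{l:ranked} we have $[x/t]:w[x{:}A,a]\to_\xi w$ for
  some~$\xi$. Apply Lemma~\ref{l:subst}(2).
\end{proof}

Next we check that ordinary formulas receive their ordinary
meaning. A \emph{typed context} is a list of declarations $X:L$ and
$x:T$ of distinct variables, where the \emph{type expression}~$T$ is
built by~$\to$ from~$H$ and the type variables declared earlier. The
atomic \emph{typed formulas} in such a context are $Px_1\ldots x_k$,
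where $k\ge0$ and the context declares $x_i:T_i$ and
$P:T_1\to\cdots\to T_k\to H$. Other typed formulas are formed
by~$\supset$, $\forall x{:}T$ and $\forall X{:}L$. Examples are~$\bot$,
the double negation axiom, Ext and~Inf.

The \emph{standard meaning} is obtained by letting type variables
range over~$U$, and reading~$H$ as~$2$, $\to$ as~$\Rightarrow$, and
application as~$\cdot$. An assignment for a typed context determines a
state: if it sends~$X$ to~$\alpha$ and $x:T$ to~$a$, then
$w(X)=(L,\#\alpha)$ and $w(x)=(T,a)$.

\begin{lemma}\label{l:typed}
  At the state determined by an assignment, every typed formula has
  its standard truth value.
\end{lemma}

\begin{proof}
  By induction, using (var), (atom), (H) and~(G), we have
  $T\dn{L}{w}\#\alpha$ where~$\alpha$ is the standard meaning of~$T$.
  Then use induction on the formula. Atomic formulas are handled by
  (var), Lemma~\ref{l:predicate}(1), (app) and (atom), and quantifiers
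  by~$(\Xi)$. If $p$ and $q$ have the values~$v$ and~$v'$, then
  $Kp\sim_w v$, so $p\supset q$ has the value $\min_{a\in v}v'$. This
  is the classical truth table.
\end{proof}

\begin{theorem}\label{t:model}
  Consider $\IL$ with an $L$-frame, or $\ILc$ with an $L$-frame
  satisfying Choice, or $\IP$ with a $\Pi$-frame. If $\Gamma\vdash t$
  and all terms of\/~$\Gamma$ are true at~$w$, then~$t$ is true
  at~$w$.
\end{theorem}

\begin{proof}
  Induction on the length of the derivation, with eigenvariables
  renamed to be fresh for~$w$. By Lemma~\ref{l:predicate}, $LA$ is
  true iff~$A$ has a value in~$L$, and~$Hp$ is true iff~$p$ has a
  truth value. So a premise saying that~$A$ is a type or a range gives
  $A\sim_w\alpha$. By the same lemma and weakening, all terms of
  $\Gamma,Ax$ are then true at $w_a=w[x{:}A,a]$, for each
  $a\in\alpha$.

  These observations validate~$H_i$. With~$(\Xi)$ they
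  validate~$\Xi_i$ and~$\Xi_H$. The axioms $LH$ and~$LL$ follow from
  (H) and~(L). The rule~$\Xi_e$ is Corollary~\ref{c:cut}. Double
  negation, Ext and Inf follow from Lemma~\ref{l:typed}.

  For~$F_L$ in an $L$-frame, the premises give $A\dn{L}{w}\#\alpha$
  and $B\dn{L}{w_a}\#\beta_a$. By Lemma~\ref{l:unique}(3)
  all~$\beta_a$ are equal. So their product is~$1$ or has the form
  $\alpha\Rightarrow\beta$ with $\beta\in U$. It belongs to~$U$,
  and~(G) applies. For~$G_L$ in a $\Pi$-frame, the family~$(\beta_a)$
  is definable by Lemma~\ref{l:definable}. Its product is a set by
  Replacement, and again~(G) applies.

  It remains to consider~Ch. Here~$\alpha$ is a set, and
  $GAB\sim_w\gamma=\prod_a\beta_a$ as in Lemma~\ref{l:inversion}(2).
  Note that if~$\neg p$ has a truth value, then~$p$ has the opposite
  one, by~$(\Xi)$ and Lemma~\ref{l:k}(2). The term $\exists
  y{:}Bx.\,Pxy$ is true at each~$w_a$. So~$Pxy$ has a truth
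  value~$v_{a,b}$ at $w_a[y{:}Bx,b]$ for all $b\in\beta_a$, and for
  each~$a$ one of these values is~$1$. The map $(a,b)\mapsto v_{a,b}$
  is definable by Lemma~\ref{l:definable}. Witnesses~$b$ for all~$a$
  can be found within one set: by Lemma~\ref{l:inversion}(2) in an
  $L$-frame, and by Collection in a $\Pi$-frame. By Choice there is
  $g\in\gamma$ with $v_{a,g\cdot a}=1$ for all $a\in\alpha$.

  For any $h\in\gamma$ and $a\in\alpha$ let
  $w'=w[f{:}GAB,h][x{:}A,a]$. Then $fx\up{Bx}{w'}h\cdot a$, so
  \[
  [y/fx]:w_a[y{:}Bx,h\cdot a]\to_0 w'.
  \]
  By Lemma~\ref{l:subst}, $Px(fx)$ has the value $v_{a,h\cdot a}$
  at~$w'$. Thus $\forall x{:}A.\,Px(fx)$ has a truth value for every
  $h\in\gamma$, and is true for $h=g$. Hence the conclusion of~Ch is
  true at~$w$.
\end{proof}

\begin{theorem}\label{t:consistent}
  If $\Z$, $\ZMC$ or $\ZFC$ is consistent, then, respectively, $\IL$,
  $\ILc$ or $\IP$ is strongly consistent.
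\end{theorem}

\begin{proof}
  Lemma~\ref{l:frames} provides a frame. At the empty state~$\bot$ has
  the value~$0$ by Lemma~\ref{l:typed}, so it is not true, by
  Lemma~\ref{l:unique}. Apply Theorem~\ref{t:model}.
\end{proof}

\section{The embedding}\label{s:embedding}

We now translate set theory into the illative language, and prove the
translation sound and complete.

\begin{definition}
  Let $A:L$ and $R:A\to A\to H$. We read~$Rxy$ as ``$x$ is a child
  of~$y$''. A predicate $P:\Pow A$ is \emph{progressive} if it holds
  of every node all of whose children satisfy it. The proposition
  $\WF(A,R)$ says that every progressive predicate holds of all
  nodes. A \emph{picture} is a triple $(A,R,a)$ with $\WF(A,R)$ and
  $a:A$.

  A \emph{bisimulation} between $(A,R)$ and $(B,S)$ is a relation
  $Z:A\to B\to H$ such that, whenever~$Zxy$, each child of~$x$ is
  related to a child of~$y$ and each child of~$y$ to a child
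  of~$x$. We put
  \begin{align*}
    (A,R,a)\approx(B,S,b) &\;=\; \exists Z{:}A\to B\to H.\
      Z\text{ is a bisimulation}\wedge Zab,\\
    (A,R,a)\eps(B,S,b) &\;=\; \exists y{:}B.\
      Syb\wedge(A,R,a)\approx(B,S,y).
  \end{align*}
  With each variable~$v$ of set theory associate a triple of variables
  $\bar v=(A_v,R_v,a_v)$. The translation commutes with~$\bot$
  and~$\supset$, and
  \begin{align*}
    \transl{u=v}&\;=\;\bar u\approx\bar v,\qquad\qquad
    \transl{u\in v}\;=\;\bar u\eps\bar v,\\
    \transl{\forall v.\,\varphi}&\;=\;\forall A_v{:}L.\,
      \forall R_v{:}A_v\to A_v\to H.\,\forall a_v{:}A_v.\
      \WF(A_v,R_v)\supset\transl{\varphi}.
  \end{align*}
\end{definition}

The translation of a sentence is a closed typed formula, and hence a
proposition. Until Theorem~\ref{t:sound} we reason inside any of the
three systems, unless stated otherwise.

Leibniz equality is a bisimulation, and bisimulations are closed under
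converse and composition. So~$\approx$ is an equivalence, and~$\eps$
respects it in both arguments. There is a picture, for instance
$(H,\lambda xy.\bot,\bot)$. Thus the translation preserves
derivability in classical first-order logic with equality. We speak of
pictures up to~$\approx$ as sets, and of~$\eps$ as membership.

In this argument a \emph{class} is any proposition about a picture
which respects~$\approx$. It may have parameters and need not be the
translation of a formula. Statements about classes are schemes. A
class~$\Cc$ is \emph{listed} by a type~$T$ if there is a proposition
``$t$ lists~$v$'', respecting~$\approx$, such that each $t:T$ lists at
most one set and each member of~$\Cc$ is listed by some~$t$.

\begin{lemma}\label{l:listing}
  \leavevmode
  \begin{enumerate}
  \item Sets with the same members are equal.
  \item $\epsilon$-induction holds for every class.
  \item Every subclass of a transitive class listed by a type is a
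    set.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For~(1), the relation ``$(A,R,x)$ and $(B,S,y)$ have the same
  members'' is a bisimulation. For~(2), given a class~$\Cc$ and a
  picture $(A,R,a)$, apply $\WF(A,R)$ to $\lambda x.\,\Cc(A,R,x)$.

  For~(3), let~$T$ list a transitive class~$\Cc$. We may assume that
  only members of~$\Cc$ are listed. Let~$Rt't$ say that~$t'$ lists a
  member of a set listed by~$t$. A progressive predicate holds of the
  nodes which list nothing, since they have no children, and of the
  others by $\epsilon$-induction. So $\WF(T,R)$. By
  $\epsilon$-induction, transitivity of~$\Cc$ and~(1), if~$t$
  lists~$v$ then $(T,R,t)\approx v$.

  For $t:T$ and $P,Q:\Pow T$ put
  \[
  ZtQ=\forall t'{:}T.\,Qt'\leftrightarrow Rt't,\qquad\quad
  R^+QP=\exists t{:}T.\,Pt\wedge ZtQ .
  \]
  Every~$t$ is $Z$-related to $\lambda t'.Rt't$. If~$ZtQ$, then the
  $R^+$-children of~$Q$ are exactly the predicates related to children
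  of~$t$. So~$Z$ is a bisimulation between $(T,R)$ and $(\Pow T,R^+)$.
  By $R$-induction on~$t$, an $R^+$-progressive predicate holds of
  all~$Q$ with~$ZtQ$. Every child of any node is such a~$Q$, so
  $\WF(\Pow T,R^+)$. The members of $(\Pow T,R^+,P)$ are therefore
  exactly the sets $(T,R,t)$ with~$Pt$. Let~$Pt$ say that~$t$ lists a
  member of the given subclass.
\end{proof}

\begin{lemma}\label{l:zm}
  The translations of the axioms of\/~$\ZM$ are derivable.
\end{lemma}

\begin{proof}
  Extensionality and Foundation follow from parts (1) and~(2) of
  Lemma~\ref{l:listing}. For the other axioms we use part~(3). Given a
  picture $s=(A,R,a)$, let~$\Tc_s$ be the class of the sets $(A,R,x)$
  with $x:A$. It is transitive, contains~$s$, and is listed by~$A$.
  This gives Transitive Containment, Union, and Separation for all
  classes.

  \emph{Power Set.} The class of all sets included in~$\Tc_s$ is
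  transitive. It is listed by~$\Pow A$, where~$P$ lists the set whose
  members are the $(A,R,x)$ with~$Px$.

  \emph{Pairing.} Let $s'=(B,S,b)$. The class $\Tc_s\cup\Tc_{s'}$ is
  transitive. Let $t:\Pow A\to\Pow B\to H$ list a member~$v$ of this
  class if for all $P,Q$
  \[
  tPQ\ \leftrightarrow\ (\exists x{:}A.\,Px\wedge(A,R,x)\approx v)
  \vee(\exists y{:}B.\,Qy\wedge(B,S,y)\approx v).
  \]
  Every member is listed, by abstraction. If~$t$ lists~$v$ and~$v'$,
  take for~$P$ and~$Q$ the predicates holding of the nodes which
  depict~$v$. Then $tPQ$ holds, and so $v\approx v'$.

  \emph{Mostowski's principle.} Let~$r$ be a well-founded relation
  on~$s$. Let~$R'xy$ say that the ordered pair of $(A,R,x)$ and
  $(A,R,y)$ belongs to~$r$. Suppose~$P$ is $R'$-progressive. By
  Separation and induction along~$r$, it holds of every node depicting
  a member of~$s$. The other nodes have no $R'$-children. So
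  $\WF(A,R')$. Nodes depicting the same set under~$R$ have the same
  $R'$-children. Hence $(A,R,x)\mapsto(A,R',x)$ is a well-defined map
  on~$s$, and it satisfies the equation of a collapse. Its graph is a
  subclass of $s\times\Tc_{(A,R',a)}$, so it is a set.

  \emph{Infinity.} The finite ordinals, i.e., the ordinals~$n$ such
  that every nonzero member of $n\cup\{n\}$ is a successor, form a
  transitive class. It satisfies mathematical induction, by
  $\epsilon$-induction. We show that it is listed by a type. Let~$A$
  and~$<$ be given by~Inf (see Lemma~\ref{l:inf}). For $P:\Pow A$ put
  $R_Pxy=Px\wedge x<y$. If $\WF(A,R_P)$, let~$P$ list the set whose
  members are the $(A,R_P,x)$ with~$Px$.

  We prove by induction that each finite ordinal~$n$ is listed by
  some~$P$ having a strict upper bound. For $n=0$ take the empty
  predicate. Suppose~$P$ lists~$n$ and has the strict upper
  bound~$b$. Then $(A,R_P,b)\approx n$. Let $P'x=Px\vee x\doteq b$.
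  Nodes satisfying~$P'$ have the same children under~$R_{P'}$ as
  under~$R_P$, and all $R_{P'}$-children satisfy~$P'$. It follows that
  $\WF(A,R_{P'})$, and that Leibniz equality restricted to~$P'$ is a
  bisimulation between the two graphs. So~$P'$ lists $n\cup\{n\}$. Any
  $b'$ with $b<b'$ is a strict upper bound of~$P'$.
\end{proof}

\begin{lemma}\label{l:zfc}
  The translation of Choice is derivable in~$\ILc$ and in~$\IP$. The
  translation of every instance of Collection is derivable in~$\IP$.
\end{lemma}

\begin{proof}
  Let $s=(A,R,a)$. As~$A$ is inhabited, Ch gives $c:\Pow A\to A$ such
  that $P(cP)$ for every nonempty~$P$. For a nonempty member~$m$
  of~$s$ let $P_m=\lambda x.\,(A,R,x)\eps m$. This predicate is
  nonempty, and by~Ext $m\approx m'$ implies $P_m\doteq P_{m'}$. So
  $m\mapsto(A,R,cP_m)$ is a well-defined choice function. Its graph is
  a set by Separation.

  For Collection, suppose that for every $m\eps s$ there is~$v$ with
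  $\varphi(m,v)$. For each $x:A$ there are then $Y:L$ and $S:Y\to Y\to
  H$ such that
  \[
  \WF(Y,S)\wedge\bigl(Rxa\supset\exists y{:}Y.\,
  \varphi((A,R,x),(Y,S,y))\bigr).
  \]
  By~Ch for the range $A\to L$, we may take $Y=Bx$ for one $B:A\to
  L$. The product $GA(\lambda x.\,Bx\to Bx\to H)$ is a type
  by~$G_L$. By~Ch again, we may take $S=Ex$ for one member~$E$ of this
  product. The class~$\Cc$ of all sets $(Bx,Ex,y)$, with $x:A$ and
  $y:Bx$, is transitive and contains a witness for every $m\eps s$. It
  is listed by the type $GA(\lambda x.\Pow(Bx))$: let~$t$ list a
  member~$v$ of~$\Cc$ if
  \[
  \forall x{:}A.\,\forall y{:}Bx.\ txy\leftrightarrow(Bx,Ex,y)\approx v.
  \]
  By Lemma~\ref{l:listing} the class~$\Cc$ is a set.
\end{proof}

Together these lemmas give soundness.

\begin{theorem}\label{t:sound}
  If a sentence~$\varphi$ follows from a set of sentences~$\Delta$ in
  $\ZM$, $\ZMC$ or $\ZFC$, then $\transl{\Delta}\vdash\transl{\varphi}$
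  in, respectively, $\IL$, $\ILc$ or~$\IP$.
\end{theorem}

With Theorem~\ref{t:consistent} we obtain the following.

\begin{corollary}\label{c:equi}
  The system~$\IL$ is strongly consistent iff\/~$\Z$ is
  consistent. The system~$\IP$ is strongly consistent iff\/~$\ZFC$ is
  consistent.
\end{corollary}

We now turn to completeness.

\begin{lemma}\label{l:mirror}
  Consider a cofinal frame with $M\models\ZM$. For a
  sentence~$\varphi$ of set theory, $\transl{\varphi}$ is true at the
  empty state iff $M\models\varphi$.
\end{lemma}

\begin{proof}
  By Lemmas~\ref{l:typed} and~\ref{l:unique} it suffices to compute
  the standard meaning of~$\transl{\varphi}$. Work in~$M$. Members of
  $\alpha\Rightarrow2$ correspond to subsets of~$\alpha$, and members
  of $\alpha\Rightarrow(\beta\Rightarrow2)$ to relations. So a
  picture~$s$ is a well-founded relation on a member of~$U$, together
  with a point. Let~$|s|$ be the value of the collapse at this point.

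  Bisimilar points have the same collapse, by well-founded induction.
  Conversely, having the same collapse is a bisimulation. So $s\approx
  s'$ means $|s|=|s'|$, and $s\eps s'$ means $|s|\in|s'|$. Every
  set~$c$ has the form~$|s|$: take a transitive set containing~$c$,
  and copy its membership relation along an injection into a member
  of~$U$. The claim follows by induction on formulas.
\end{proof}

\begin{theorem}\label{t:complete}
  Let~$\varphi$ be a sentence and~$\Delta$ a set of sentences of set
  theory.
  \begin{enumerate}
  \item $\ZMC+\Delta\vdash\varphi$ iff
    $\transl{\Delta}\vdash_{\ILc}\transl{\varphi}$ iff
    $\transl{\Delta},\transl{\mathrm{Choice}}\vdash_{\IL}\transl{\varphi}$.
  \item $\ZFC+\Delta\vdash\varphi$ iff
    $\transl{\Delta}\vdash_{\IP}\transl{\varphi}$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Provability in the set theory implies the illative judgements by
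  Theorem~\ref{t:sound}. Conversely, suppose one of the illative
  judgements holds. We may assume that~$\Delta$ is finite.
  If~$\varphi$ does not follow from~$\Delta$ in the corresponding set
  theory, then Lemma~\ref{l:frames} gives a cofinal frame of the
  appropriate kind satisfying this theory, $\Delta$ and~$\neg\varphi$.
  By Lemma~\ref{l:mirror}, at the empty state all terms
  of~$\transl{\Delta}$ and the term $\transl{\mathrm{Choice}}$ are
  true, while~$\transl{\varphi}$ is not. This contradicts
  Theorem~\ref{t:model}.
\end{proof}

We end with an application to the system~$\I_s$ of~\cite{Cz13b}. This
is a classical higher-order illative system with
constants $\mathrm{Type}$ and $\mathrm{Prop}$ in the roles of~$L$
and~$H$. It has function types, the rules of Lemma~\ref{l:ordinary}
for them and for propositions, and a conditional. It also has
inductive types of finite trees, with tests, destructors and an
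induction rule applicable to arbitrary terms. It has no type of all
types. Czajka embeds classical higher-order logic into~$\I_s$ in the
evident way, and conjectures that the embedding is complete.

\begin{theorem}
  The system~$\I_s$ interprets~$\ZM$. It is not conservative over
  classical higher-order logic.
\end{theorem}

\begin{proof}
  Let~$C$ be the inductive type with nullary constructors $c_1,c_2$
  and a binary constructor~$c_3$. With the conditional and a fixed
  point combinator, define a term~$T$ such that provably
  \[
  Tc_1=\mathrm{Prop},\qquad Tc_2=C,\qquad T(c_3ee')=Te\to Te'.
  \]
  The induction rule gives $\forall e{:}C.\,(Te:\mathrm{Type})$. Read
  a quantifier over~$L$ as a quantifier over $e:C$, with~$Te$ for the
  bound type, and read the type~$L$ as~$C$. The proofs of
  Lemmas~\ref{l:inf}, \ref{l:listing} and~\ref{l:zm} use only types
  built by~$\to$ from $H$, $L$ and type variables. All these have
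  codes in~$C$, so the proofs go through in~$\I_s$.

  Let higher-order arithmetic be higher-order logic with Dedekind's
  axioms for a zero and a successor on a base type~$\iota$, and
  let~$\sigma$ be its arithmetical consistency statement. Let~$\psi$
  be the sentence of higher-order logic saying that~$\sigma$ holds for
  every zero and successor on~$\iota$ satisfying Dedekind's axioms. By
  G\"odel's second incompleteness theorem, higher-order logic does not
  prove~$\psi$.

  On the other hand $\Z\vdash\sigma$, since each proof mentions
  finitely many types and their full domains over~$\omega$ form a set
  (see~\cite{Mathias}). So~$\I_s$ proves that~$\sigma$ holds in the
  interpreted~$\omega$. This set is depicted on a type, and it
  satisfies induction for all classes. Hence Dedekind's isomorphism
  theorem, which is a theorem of higher-order logic, applies to it
  (with~$\approx$ as equality) and to any structure on~$\iota$
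  satisfying Dedekind's axioms. Thus~$\I_s$ proves the translation
  of~$\psi$.
\end{proof}

\section{Remarks and open problems}

\begin{remark}
  Since~$\ZFC$ proves the consistency of~$\Z$, the strong consistency
  of~$\IL$ is a theorem of~$\ZFC$. The equivalences in
  Corollary~\ref{c:equi} need much less. Lemma~\ref{l:definable} uses
  saturation only for arithmetical sets of formulas, so a
  countable~$M$ suffices. The construction is then an inductive
  definition on a countable set, and can be carried out in
  second-order arithmetic.
\end{remark}

\begin{remark}
  The double negation axiom does not contribute to the consistency
  strength of~$\IL$. Following Kuroda, read $\forall x{:}A.\,p$ in
  formulas as $\forall x{:}A.\,\neg\neg p$, and the assertion of a
  proposition~$p$ as the assertion of~$\neg\neg p$, leaving types,
  $\supset$ and~$\bot$ unchanged. Under this reading the rules of
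  Lemma~\ref{l:ordinary} hold without double negation. So the
  intuitionistic system~$\I_\omega$ of~\cite{Cz13} with~$LL$ is also
  equiconsistent with~$\Z$.
\end{remark}

\begin{remark}
  Theorem~\ref{t:complete}(1) allows~$\Delta$ to contain Replacement
  and large cardinal axioms. Thus a type of all types may be added
  conservatively to any extension of~$\ZFC$, as long as Replacement is
  postulated only for translated formulas. For arbitrary propositions
  it must be treated with more care, as the cofinal map in the proof
  of Lemma~\ref{l:frames} indicates.
\end{remark}

\begin{remark}
  We have determined the set-theoretic theorems of~$\IL$ only in the
  presence of Choice, which Lemma~\ref{l:frames} uses to make the
  frame cofinal. We do not know whether~$\IL$ alone is complete
  for~$\ZM$. It would also be interesting to find equally simple
  illative systems complete for~ZF and for intuitionistic set theory.
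\end{remark}

\end{document}
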